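\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ps}{\mathbb{P}^1\setminus\{0,1,\infty\}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sp}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LB}{\mathcal{L}^{B}}
\newcommand{\LuB}{\mathcal{L}^{1,B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sha}{\mathbin{{\sqcup}\mkern-3mu{\sqcup}}}
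\newcommand{\psh}{p_{\sha}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\w}{\wedge}

\title[A short proof of the relative basis theorem]
{A short proof of the relative basis theorem for mixed Tate motives over the
projective line minus three points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soud\`eres lifted two families of algebraic cycles over $\ps$, indexed by
Lyndon words, to the bar construction of the cycle complex. He proved that the
two lifts differ by constants, and that the first is a basis of the tannakian
Lie coalgebra of mixed Tate motives over $\ps$ relative to that of $\Q$.

We give a shorter and more elementary proof. The lifts are the coefficients of
the logarithm of one Chen series. The relation between them follows from the
naturality of this series, and the basis property is read off from their
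longest tensors. The argument uses no bar/cobar adjunction, no minimal model
and no prior knowledge of the motivic fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polylogarithms and mixed Tate motives}
Let $X=\ps$ over $\Q$, with coordinate $t$. Multiple polylogarithms in one
variable are iterated integrals on $X$ of the forms $dt/t$ and $dt/(1-t)$. The
iterated integrals of these two forms make up a polynomial algebra, with one
generator for each Lyndon word in the letters $0$ and $1$. This paper is about
the counterpart of that fact for algebraic cycles.

Following Bloch and Kriz \cite{BK}, Levine \cite{Lev} attaches to a smooth
quasi-projective variety $Y$ a commutative differential graded algebra $\cN_Y$
of cycles. Let $B_Y$ be its bar construction and put $\cH_Y=\HH^0(B_Y)$. For
$Y=\Sp(\Q)$ and $Y=X$, mixed Tate motives over $Y$ are the finite dimensional
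graded comodules over the Hopf algebra $\cH_Y$. The space $Q(\cH_Y)$ of its
indecomposables is the tannakian Lie coalgebra.

The structure map $p:X\to\Sp(\Q)$ induces $\Sp(\cH_X)\to\Sp(\cH_\Q)$. The
kernel has coordinate ring $\cH_X\otimes_{\cH_\Q}\Q$, so its Lie coalgebra is
the quotient
\[
\phi: Q(\cH_X)\longrightarrow Q_{geom}=Q(\cH_X)/p^*Q(\cH_\Q).
\]
By \cite[Corollary 6.6.2]{Lev} (see also \cite{EL}), this kernel is the motivic
fundamental group $\pi_1^{mot}(X,x)$ of Deligne and Goncharov \cite{DG}, for
any $x\in X(\Q)$. This gives $Q_{geom}$ its geometric meaning, but no proof
below relies on it.

\subsection{The cycles of Soud\`eres}
In \cite{S1}, Soud\`eres constructed cycles $\cL^0_W$ and $\cL^1_W$ of degree
$1$ in $\cN_X$, indexed by Lyndon words $W$. Their boundaries are quadratic
expressions in the same cycles, governed by Ihara's special derivations. When
$W$ has length at least $2$, the cycle $\cL^\ve_W$ extends to $\A^1$ with empty
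fiber at $\ve$. The fiber of $\cL^0_W$ at $1$ then defines a constant cycle
$\cL^0_W(1)$ on $X$. These cycles are the starting point both of \cite{S2} and
of this paper; their properties are stated in Theorem \ref{thm:cycles}.

\subsection{Main results}
We reprove the three main results of \cite{S2}.

\begin{thma}[Theorem \ref{thm:lift}]
The cycles $\cL^0_W$, $\cL^1_W$ and $\cL^0_W(1)$ are the length $1$ parts of
degree $0$ cocycles $\LB_W$, $\LuB_W$ and $\LB_W(1)$ of $B_X$. These cocycles
lie in the image of Hain's projector onto the indecomposables, and their
cobrackets are given by the boundaries of the cycles.
\end{thma}

\begin{thma}[Theorem \ref{thm:relation}]
For every Lyndon word $W$, one has $\LB_W-\LuB_W=\LB_W(1)$ in $\cH_X$, and
hence in $Q(\cH_X)$.
\end{thma}

This expresses the cobracket of $\LB_W$ through the structure constants of
Ihara's action (Corollary \ref{cor:cobracket}).

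\begin{thma}[Theorem \ref{thm:basis}]
The algebra $\cH_X$ is the polynomial algebra over $\cH_\Q$ on the $\LB_W$. In
particular the $\phi(\LB_W)$ are a basis of $Q_{geom}$.
\end{thma}

The only earlier proof we know is the one in \cite{S2}. There the lifts come
from the bar/cobar adjunction between commutative algebras and Lie coalgebras.
The relation is proved by induction on the weight, using a homotopy between
cycles in weight $2$ and the theorem of Bloch and Kriz on $1$-minimal models.
The basis theorem is then deduced from the relation, from Levine's comparison
theorem and from the freeness of $\pi_1^{mot}(X,x)$.

Here the lifts are given by the formula
\[
\log\big(1+[\theta]+[\theta|\theta]+[\theta|\theta|\theta]+\cdots\big),
\]
where $\theta$ is the generating series of the cycles. The relation becomes one
chain of equalities, valid in all weights at once. The basis theorem is proved
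independently of the relation, by filtering $B_X$ by tensor length. The
freeness of the Lie algebra dual to $Q_{geom}$ is thus a consequence rather
than an input. From motivic cohomology we need only homotopy invariance,
localization and Borel's theorem.

The tools are classical. The series above is Chen's transport, and Step 2 of
the proof of Theorem \ref{thm:basis} is his integrability condition
\cite{Chen}. The use of the logarithm goes back to Ree \cite{Ree} and Hain
\cite{Hain}. Splitting a bar construction into a base part and a shuffle
algebra is modelled on Brown's theorem for fibrations of hyperplane
arrangements \cite[Section 3]{Brown}. The Lie algebra of Section
\ref{sub:Lie}, and the idea of comparing the two families over $\A^1$, are due
to Soud\`eres. Other polylogarithmic cycles are lifted by means of dissections
of polygons in \cite{GGL,FJ}.

The plan is as follows.
\begin{itemize}
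\item Section \ref{sec:bar} lifts a solution of the Maurer--Cartan equation to
the bar construction.
\item Section \ref{sec:families} applies this to the cycles.
\item Section \ref{sec:basis} proves the relation and the basis theorem.
\end{itemize}

\section{Bar construction and flat elements}\label{sec:bar}

\subsection{Notation and conventions}
All vector spaces are over $\Q$. A \emph{cdga} is a commutative differential
graded algebra $(A,\partial)$ with an additional grading by weight,
$A=\Q\oplus\bar A$, where $\bar A=\bigoplus_{r\geqslant1}A(r)$. Its bar
construction
\[
B(A)=\bigoplus_{n\geqslant0}(\bar A[1])^{\otimes n}
\]
is a differential graded Hopf algebra for the shuffle product $\sha$ and the
deconcatenation coproduct $\Delta$. We call $n$ the \emph{length}, and write
$\pi_1:B(A)\to\bar A$ for the projection onto length $1$. Our signs are those
of \cite{S2}. If all the $a_i$ have degree $1$, then $[a_1|\cdots|a_n]$ has
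degree $0$, shuffles carry no sign, and
\begin{equation}\label{eq:dB}
d_B[a_1|\cdots|a_n]=-\sum_{i=1}^n[a_1|\cdots|\partial a_i|\cdots|a_n]
-\sum_{i=1}^{n-1}[a_1|\cdots|a_ia_{i+1}|\cdots|a_n].
\end{equation}

The tensors of length at most $n$ form a subcomplex $F_n$, and $F_n/F_{n-1}$ is
the $n$-th tensor power of the complex $\bar A[1]$. By the K\"unneth formula
and the five lemma, $B$ therefore preserves quasi-isomorphisms.

Put $\cH(A)=\HH^0(B(A))$. For $K=B(A)$ or $K=\cH(A)$, with augmentation ideal
$\bar K$, the space $Q(K)=\bar K/\bar K^2$ is a Lie coalgebra for
$\delta=\frac12(\bar\Delta-\tau\bar\Delta)$. Here $\bar\Delta$ is the reduced
coproduct and $\tau$ is the flip. In degree $0$ we write
$u\w v=\frac12(u\otimes v-v\otimes u)$. Hain \cite{Hain} shows that the operator
\[
\psh=\sum_{m\geqslant1}\frac{(-1)^{m-1}}{m}\;{\sha}\circ\bar\Delta^{m-1}
\]
is a projector which identifies $Q(B(A))$ with a subcomplex of $B(A)$, and that
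$\HH^0(Q(B(A)))=Q(\cH(A))$. We use this only to match our statements with those
of \cite{S2}.

We write $T(M)$ for the shuffle algebra on a vector space $M$. Suppose that $M$
has a finite basis $(m_i)$, and view the dual basis $(x_i)$ as noncommuting
variables. Ree's theorem (\cite{Ree}, \cite[Theorems 3.1 and 3.2]{Reu}) has two
parts.
\begin{itemize}
\item[(R1)] The logarithm of
$\sum_{n\geqslant0}\sum_{i_1,\dots,i_n}[m_{i_1}|\cdots|m_{i_n}]\,
x_{i_1}\cdots x_{i_n}$ is a Lie series in the $x_i$ with coefficients in $T(M)$.
\item[(R2)] For $n\geqslant1$, the linear forms on $M^{\otimes n}$ which vanish
on all nontrivial shuffle products are the Lie polynomials of degree $n$.
\end{itemize}
Part (R2) says that the primitive elements of a tensor algebra are its Lie
elements. It also holds for graded $M$, with Koszul signs
\cite[Appendix B]{Qui}.

\subsection{An explicit lift}
Let $\fg=\bigoplus_{r\geqslant1}\fg_r$ be a Lie algebra graded by weight, with
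each $\fg_r$ finite dimensional. Choose an ordered homogeneous basis $(e_k)$,
and write $[e_i,e_j]=\sum_kc_{ij}^ke_k$. We compute with formal series in the
enveloping algebra $U\fg$, with coefficients in $A$ or in $B(A)$. All sums will
be finite in each weight.

\begin{defn}
Let $\theta=\sum_k\theta_ke_k$, where $\theta_k\in A^1$ has the same weight as
$e_k$. We call $\theta$ \emph{flat} if $\partial\theta+\theta^2=0$, that is, if
\begin{equation}\label{eq:flat}
\partial\theta_k=-\sum_{i<j}c_{ij}^k\,\theta_i\theta_j\qquad\text{for all }k.
\end{equation}
We then put
\[
\Phi=\sum_{n\geqslant0}[\underbrace{\theta|\cdots|\theta}_{n}]
=\sum_{n\geqslant0}\;\sum_{i_1,\dots,i_n}
[\theta_{i_1}|\cdots|\theta_{i_n}]\,e_{i_1}\cdots e_{i_n},
\qquad \lambda(\theta)=\log\Phi .
\]
\end{defn}

Flatness and $\lambda$ do not depend on the basis. By their definition they are
\emph{natural}: they are compatible with weight preserving morphisms of cdgas
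and of Lie algebras.

\begin{prop}\label{prop:lift}
If $\theta$ is flat, then $\lambda(\theta)=\sum_k\lambda_ke_k$, where the
$\lambda_k$ are degree $0$ cocycles of $B(A)$ in the image of $\psh$. They
satisfy
\begin{equation}\label{eq:lift}
\pi_1(\lambda_k)=\theta_k,\qquad
\delta(\lambda_k)=\sum_{i<j}c_{ij}^k\,\lambda_i\w\lambda_j,
\end{equation}
the second equality holding in $Q(B(A))$ and in $Q(\cH(A))$. No other family in
$Q(B(A))$ satisfies \eqref{eq:lift}.
\end{prop}

\begin{proof}
Substituting $\theta_i$ for $m_i$ and $e_i$ for $x_i$ in (R1) shows that
$\lambda=\lambda(\theta)$ has the form $\sum\lambda_ke_k$. By \eqref{eq:dB},
\[
d_B\Phi=-\sum[\theta|\cdots|\theta|\partial\theta+\theta^2|\theta|\cdots|\theta]=0.
\]
So the coefficients of $\Phi$ are degree $0$ cocycles. So are the $\lambda_k$,
which are polynomials in them.

Let a prime (resp.\ a double prime) place the coefficients of a series in the
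first (resp.\ second) factor of $B(A)\otimes B(A)$. Deconcatenation gives
$\bar\Delta(\Phi-1)=(\Phi-1)'(\Phi-1)''$. Hence
${\sha}\circ\bar\Delta^{m-1}(\Phi-1)=(\Phi-1)^m$, and $\lambda=\psh(\Phi-1)$.
Moreover $\lambda\equiv\Phi-1$ modulo products of cocycles of positive weight.
Therefore $\pi_1(\lambda)=\theta$ and, in either space of indecomposables,
\[
\delta(\lambda)=\tfrac12(\lambda'\lambda''-\lambda''\lambda')
=\sum_{i<j}(\lambda_i\w\lambda_j)\,[e_i,e_j].
\]
This is \eqref{eq:lift}.

Suppose that two families satisfy \eqref{eq:lift} and agree for all indices of
smaller weight than $e_k$. The difference $z$ of their $k$-th members has
$\pi_1(z)=0$ and $\delta(z)=0$. Represent $z$ in $T(M)$, for a finite
dimensional graded subspace $M\subset\bar A[1]$. As $2\delta$ is the transpose
of the commutator, $z$ is orthogonal to the variables and to all brackets of
Lie polynomials. By (R2) it is zero in $Q(B(A))$. Uniqueness follows by
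induction on the weight.
\end{proof}

\section{Families of bar elements}\label{sec:families}

\subsection{Lyndon words and special derivations}\label{sub:Lie}
A \emph{Lyndon word} in $0<1$ is a nonempty word which is lexicographically
smaller than each of its proper nonempty suffixes. The letters $U,V,W$ always
denote Lyndon words, and $|W|$ is the length of $W$. Every word factors
uniquely as a nonincreasing product of Lyndon words, and the standard
bracketings $[W]$ form a basis of the free Lie algebra $\ff=\Lie(X_0,X_1)$
\cite[Chapters 4 and 5]{Reu}. We give $[W]$ the weight $|W|$.

For $f\in\ff$, let $D_f$ be the derivation with $D_f(X_0)=0$ and
$D_f(X_1)=[X_1,f]$. Ihara's bracket
\[
\{f,g\}=[f,g]+D_f(g)-D_g(f)
\]
defines a second Lie algebra $\fd$ on the same vector space, which acts on
$\ff$ through $f\mapsto D_f$ \cite{Iha}. From now on $\fg$ is the semi-direct
product $\ff\rtimes\fd$. As in \cite{S2}, we write $f(x)$ for the elements of
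$\ff\subset\fg$ and $f(1)$ for those of $\fd$. Thus $[g(1),f(x)]=D_g(f)(x)$.
The structure constants are named as follows:
\begin{align*}
\big[[U](x),[V](x)\big]&=\textstyle\sum_W\alpha_{U,V}^W\,[W](x),\\
\big[[U](x),[V](1)\big]&=\textstyle\sum_W\beta_{U,V}^W\,[W](x),\\
\big[[U](1),[V](1)\big]&=\textstyle\sum_W\gamma_{U,V}^W\,[W](1).
\end{align*}

The cycles are indexed by a second basis of $\fg$, namely
$e^0_W=[W](x)+[W](1)$ and $e^1_W=-[W](1)$. The change of coordinates is
\begin{equation}\label{eq:change}
u\,e^0_W+v\,e^1_W=u\,[W](x)+(u-v)\,[W](1).
\end{equation}
So this basis is dual to the basis $T^0_{W^*},T^1_{W^*}$ of
\cite[Section 3.2]{S2}. The coefficients $a,b,a',b'$ defined there are its
structure constants:
\begin{gather*}
[e^0_U,e^0_V]=\sum_Wa_{U,V}^We^0_W,\qquad
[e^1_U,e^1_V]=\sum_W{a'}_{U,V}^We^1_W,\\
[e^1_U,e^0_V]=\sum_W\big(b_{U,V}^We^0_W+{b'}_{U,V}^We^1_W\big).
\end{gather*}
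(The definition of $\{\,,\}$ shows that the first two brackets have this shape,
with $a=\gamma=-a'$.)

\subsection{The differential system and its lift}
Let $\square=\mathbb P^1\setminus\{1\}$. The space $\cN^k_Y(r)$ consists of the
$\Q$-cycles on $Y\times\square^{2r-k}\times\A^r$ which are alternating in the
cube, symmetric in $\A^r$, and whose components are dominant and quasi-finite
over $Y\times\square^{2r-k}$. The cdga $\cN_Y$ is contravariant in the smooth
quasi-projective $\Q$-variety $Y$, and its cohomology is the rational motivic
cohomology ring of $Y$ \cite[Section 4.2]{Lev}.

Let $j:X\to\A^1$ be the inclusion and $q:\A^1\to\Sp(\Q)$ the projection, so
that $p=q\circ j$. Let $i_0,i_1$ be the sections of $q$ at $0$ and $1$. The
restriction $j^*:\cN_{\A^1}\to\cN_X$ is injective, because every component of a
cycle dominates $\A^1$. We use three standard facts on motivic cohomology.
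\begin{itemize}
\item[(M1)] The map $q^*:\cN_\Q\to\cN_{\A^1}$ is a quasi-isomorphism (homotopy
invariance, \cite{MVW}).
\item[(M2)] The complex $\bar\cN_\Q$ has cohomology only in degree $1$ (Borel's
theorem, see \cite[1.6]{DG}).
\item[(M3)] The $\HH^\bullet(\cN_\Q)$-module $\HH^\bullet(\cN_X)$ is free on $1$
and the classes in $\HH^1(\cN_X(1))$ of the units $t$ and $1-t$. (This is the
localization sequence for $\{0,1\}\subset\A^1$ \cite[Theorem 15.15]{MVW}, which
these two classes split.)
\end{itemize}

The cycles are those of \cite{S1}, with the signs of \cite[Theorem 3.13]{S2}.

\begin{thm}[\cite{S1}]\label{thm:cycles}
There are cocycles $\cL_0,\cL_1\in\cN^1_X(1)$ representing, up to sign, the
classes of $t$ and $1-t$, and cycles $\ol{\cL^\ve_W}\in\cN^1_{\A^1}(|W|)$ for
$|W|\geqslant2$ and $\ve=0,1$, such that $i_\ve^*\ol{\cL^\ve_W}=0$ and
\begin{align*}
\partial\cL^0_W&=-\sum_{U<V}a_{U,V}^W\,\cL^0_U\cL^0_V
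-\sum_{U,V}b_{U,V}^W\,\cL^1_U\cL^0_V,\\
\partial\cL^1_W&=-\sum_{U<V}{a'}_{U,V}^W\,\cL^1_U\cL^1_V
-\sum_{U,V}{b'}_{U,V}^W\,\cL^1_U\cL^0_V.
\end{align*}
Here $\cL^\ve_W=j^*\ol{\cL^\ve_W}$ if $|W|\geqslant2$, and $\cL^\ve_W=\cL_W$ if
$|W|=1$.
\end{thm}

Everything below holds for any family of cycles with these properties. Put
$\cL^0_W(1)=p^*i_1^*\ol{\cL^0_W}$ if $|W|\geqslant2$, and $\cL^0_W(1)=0$ if
$|W|=1$.

By \eqref{eq:flat}, the differential system says exactly that
\[
\theta=\sum_W\big(\cL^0_W\,e^0_W+\cL^1_W\,e^1_W\big)
\]
is flat. By \eqref{eq:change},
\begin{equation}\label{eq:theta}
\theta=\sum_W\cL^0_W\,[W](x)+j^*\kappa,\qquad\text{where}\quad
\kappa=\sum_{|W|\geqslant2}\big(\ol{\cL^0_W}-\ol{\cL^1_W}\big)[W](1).
\end{equation}
The series $j^*\kappa$ is flat, being the image of $\theta$ under the
projection $\fg\to\fd$. Since $j^*$ is injective, $\kappa$ is flat. Hence so is
\[
p^*i_1^*\kappa=\sum_W\cL^0_W(1)\,[W](1),
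\]
where we used $i_1^*\ol{\cL^1_W}=0$. We define elements of $B_X$ by
\[
\lambda(\theta)=\sum_W\big(\LB_W\,e^0_W+\LuB_W\,e^1_W\big),\qquad
\lambda(p^*i_1^*\kappa)=\sum_W\LB_W(1)\,[W](1).
\]
For example $\LB_0=[\cL_0]$, $\LB_1=[\cL_1]$ and
$\LB_{01}=[\cL^0_{01}]+\frac12[\cL_0|\cL_1]-\frac12[\cL_1|\cL_0]$.

\begin{thm}[bar elements]\label{thm:lift}
The elements $\LB_W$, $\LuB_W$ and $\LB_W(1)$ have the following properties.
\begin{itemize}
\item Their images under $\pi_1$ are $\cL^0_W$, $\cL^1_W$ and $\cL^0_W(1)$.
\item They are degree $0$ cocycles in the image of $\psh$.
\item Their cobrackets, in $Q(B_X)$ and in $Q(\cH_X)$, are
\begin{align*}
\delta(\LB_W)&=\sum_{U<V}a_{U,V}^W\,\LB_U\w\LB_V
+\sum_{U,V}b_{U,V}^W\,\LuB_U\w\LB_V,\\
\delta(\LuB_W)&=\sum_{U<V}{a'}_{U,V}^W\,\LuB_U\w\LuB_V
+\sum_{U,V}{b'}_{U,V}^W\,\LuB_U\w\LB_V,\\
\delta(\LB_W(1))&=\sum_{U<V}\gamma_{U,V}^W\,\LB_U(1)\w\LB_V(1).
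\end{align*}
\end{itemize}
In the same way, the coefficients of $\lambda(j^*\kappa)$ and $\lambda(\kappa)$
lift the differences $\cL^0_W-\cL^1_W$ and their extensions to $\A^1$, with
cobrackets given by $\gamma$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:lift} to $\theta$, $p^*i_1^*\kappa$, $j^*\kappa$
and $\kappa$.
\end{proof}

\begin{rem}
These are the bar elements of \cite[Theorem 3.16]{S2}, up to a convention in
weight $1$. Since $D_{X_0}=[\,\cdot\,,X_0]$ and $D_{X_1}=0$, the vectors
$e^0_0$ and $e^1_1$ are central in $\fg$. So their coefficients never occur on
the right hand side of the differential system or of the cobracket formulas.
They are set to $0$ in the proof of \cite[Theorem 3.16]{S2}. We take $\cL_0$
and $\cL_1$, because the basis theorem requires $\LB_0=[\cL_0]$. By the
uniqueness in Proposition \ref{prop:lift}, the two constructions give the same
elements whenever $|W|\geqslant2$.
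\end{rem}

\section{The relative basis}\label{sec:basis}

\subsection{The relation between the two families}

\begin{thm}\label{thm:relation}
One has $\lambda(\kappa)=\lambda(q^*i_1^*\kappa)$ as series with coefficients
in $\cH_{\A^1}$. For every Lyndon word $W$,
\[
\LB_W-\LuB_W=\LB_W(1)\qquad\text{in }\cH_X.
\]
\end{thm}

\begin{proof}
By (M1), $q^*:\cH_\Q\to\cH_{\A^1}$ is an isomorphism. As $i_1^*q^*$ is the
identity, so is $q^*i_1^*$ on $\cH_{\A^1}$. This gives the first claim, by
naturality of $\lambda$. Now project $\lambda(\theta)$ to $\fd$. By
\eqref{eq:change}, \eqref{eq:theta} and naturality, we get, with coefficients
in $\cH_X$,
\[
\sum_W\big(\LB_W-\LuB_W\big)[W](1)=\lambda(j^*\kappa)
=\lambda(j^*q^*i_1^*\kappa)=\sum_W\LB_W(1)\,[W](1).\qedhere
\]
\end{proof}

\begin{coro}\label{cor:cobracket}
For every Lyndon word $W$, one has in $Q(\cH_X)$
\[
\delta(\LB_W)=\sum_{U<V}\alpha_{U,V}^W\,\LB_U\w\LB_V
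+\sum_{U,V}\beta_{U,V}^W\,\LB_U\w\LB_V(1).
\]
\end{coro}

\begin{proof}
In the basis $[W](x),[W](1)$, the coefficients of $\lambda(\theta)$ in $\cH_X$
are $\LB_W$ and $\LB_W-\LuB_W=\LB_W(1)$. Write \eqref{eq:lift} in this basis.
\end{proof}

\subsection{A basis of the geometric Lie coalgebra}

\begin{thm}\label{thm:basis}
Let $y_W$ be indeterminates indexed by the Lyndon words. The morphism of
algebras
\[
\Psi:\cH_\Q[y_W]\longrightarrow\cH_X,\qquad y_W\longmapsto\LB_W,
\]
which extends $p^*$, is an isomorphism. Consequently
\[
Q(\cH_X)=Q(\cH_\Q)\oplus\bigoplus_W\Q\,\LB_W,
\]
and the $\phi(\LB_W)$ are a basis of $Q_{geom}$.
\end{thm}

\begin{proof}
We show that $\Psi$ is bijective on the graded pieces of the length filtration.

\smallskip
\emph{Step 1: symbols.}
Let $A$ be $\cN_\Q$ or $\cN_X$, and write $H^i=\HH^i(\bar A)$. By (M2) and
(M3), $H^i=0$ for $i\leqslant0$. By the K\"unneth formula, $F_n/F_{n-1}$ then
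has no cohomology in negative degrees, and
\begin{align*}
\HH^0(F_n/F_{n-1})&=(H^1)^{\otimes n},\\
\HH^1(F_n/F_{n-1})&=\bigoplus_{i=1}^{n}
(H^1)^{\otimes(i-1)}\otimes H^2\otimes(H^1)^{\otimes(n-i)}.
\end{align*}
We obtain exact sequences
\begin{equation}\label{eq:symbol}
0\longrightarrow\HH^0(F_{n-1})\longrightarrow\HH^0(F_n)
\xrightarrow{\ \sigma_n\ }(H^1)^{\otimes n}\longrightarrow\HH^1(F_{n-1}).
\end{equation}
Thus the $\HH^0(F_n)$ form an exhaustive filtration of $\cH(A)$. Since shuffles
add lengths, the \emph{symbol} maps $\sigma_n$ embed $\gr\cH(A)$ as a
subalgebra of $T(H^1)$, naturally in $A$.

For $A=\cN_\Q$ we have $H^2=0$, so $\HH^1(F_n)=0$ for all $n$ by induction.
Hence
\[
\gr\cH_\Q=T(E),\qquad\text{where }E=\HH^1(\cN_\Q).
\]

\smallskip
\emph{Step 2: the possible symbols over $X$.}
Now let $A=\cN_X$, and let $P$ be the span of the classes of $\cL_0$ and
$\cL_1$. By (M2) and (M3), we have $H^1=E\oplus P$ and $E\cdot E=0$, and the
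product $E\otimes P\to H^2$ is bijective. By \eqref{eq:theta}, the weight $1$
part of $\theta$ is
\begin{equation}\label{eq:weightone}
\cL_0\,X_0(x)+\cL_1\,X_1(x).
\end{equation}
So flatness in weight $2$ gives $\cL_0\cL_1=-\partial\cL^0_{01}$, whence
$P\cdot P=0$.

Compose the last arrow of \eqref{eq:symbol} with
$\HH^1(F_{n-1})\to\HH^1(F_{n-1}/F_{n-2})$. By \eqref{eq:dB}, the result is
$-\sum_i\mu_i$, where $\mu_i$ multiplies the factors $i$ and $i+1$. The $\mu_i$
land in different direct summands, so each of them kills every symbol.

Choose a basis of $E$, and expand a symbol as a combination of words in this
basis and $\cL_0,\cL_1$. For letters $u\in E$ and $v\in P$, the products
$uv=-vu$ form a basis of $H^2$, and all other products of two letters vanish.
So $[\cdots|u|v|\cdots]$ and $[\cdots|v|u|\cdots]$ have the same coefficient.
Hence the coefficient of a word depends only on its subword $\mathbf u$ of
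letters in $E$ and its subword $\mathbf v$ of letters in $P$. The sum of all
words with given subwords $\mathbf u$ and $\mathbf v$ is
$\mathbf u\sha\mathbf v$. These sums have disjoint supports, so they are
linearly independent. Therefore
\[
\gr\cH_X\subset T(E)\sha T(P)\simeq T(E)\otimes T(P).
\]

\smallskip
\emph{Step 3: the symbols of the $\LB_W$.}
The element $\LB_W$ has weight $|W|$, so it lies in $F_{|W|}$. Put
$\ell_W=\sigma_{|W|}(\LB_W)$. A tensor whose length equals its weight has only
letters of weight $1$. So the $\ell_W$ are computed by replacing $\theta$ with
\eqref{eq:weightone} in the definition of $\lambda(\theta)$. This means that
$\ell_W\in T(P)$ and
\[
\exp\Big(\sum_W\ell_W\,[W]\Big)=\sum_{n\geqslant0}\;
\sum_{\ve_1,\dots,\ve_n\in\{0,1\}}
[\cL_{\ve_1}|\cdots|\cL_{\ve_n}]\,X_{\ve_1}\cdots X_{\ve_n}.
\]
Comparing coefficients shows that every word of $T(P)$ is a shuffle polynomial
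in the $\ell_W$. By unique factorization into Lyndon words, there are
$2^n=\dim P^{\otimes n}$ monomials of weight $n$ in the $\ell_W$. So these
monomials are a basis, and $T(P)$ is the polynomial algebra on the $\ell_W$.

\smallskip
\emph{Step 4: conclusion.}
Extend the filtration of $\cH_\Q$ to $\cH_\Q[y_W]$ by giving $y_W$ the length
$|W|$. Then $\Psi$ respects the filtrations, and Steps 1 and 2 give
\[
T(E)\otimes\Q[y_W]\xrightarrow{\ \gr\Psi\ }\gr\cH_X
\hookrightarrow T(E)\otimes T(P).
\]
The composite is the identity on $T(E)$ and sends $y_W$ to $\ell_W$. By Step 3
it is bijective. As the second arrow is injective, $\gr\Psi$ is bijective. Both
filtrations are exhaustive and start in degree $0$, so $\Psi$ is bijective. The
other assertions follow by taking indecomposables.
\end{proof}

Finally, $\phi$ kills the $\LB_V(1)$, since they come from $\cH_\Q$. Corollary
\ref{cor:cobracket} therefore gives
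\[
\delta\big(\phi(\LB_W)\big)=\sum_{U<V}\alpha_{U,V}^W\,\phi(\LB_U)\w\phi(\LB_V).
\]
So the Lie coalgebra $Q_{geom}$ is the graded dual of $\Lie(X_0,X_1)$, and the
basis $\phi(\LB_W)$ is dual to the Lyndon basis $[W]$.

\end{document}
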